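\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,natbib,booktabs}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\EP}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\lift}{\operatorname{lift}}
\newcommand{\prune}{\operatorname{prune}}

\begin{document}
\title{Minimax Interaction Selection in Linear Time\\ by Group Resampling Designs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Strong hierarchy lowers the minimax error of a regression with interactions. Convex regularization is only known to come within a logarithmic factor of that error, and it has to scan all candidate interactions. This paper shows that both costs disappear when the analyst chooses the design. We construct randomized two-level designs, fixed before any response is seen, together with estimators whose running time is linear in the number $p$ of factors. For interactions of any fixed order, the estimator satisfies an oracle inequality at the exact minimax rate, with an optimal number of runs and no condition on the smallest effect. A matching lower bound holds for all sequential designs. The construction also gives a general reduction. Any bounded regression model with $s$ active factors and interactions of arbitrary order $d$ reduces to the same model in $O(sd\log 2d)$ factors. The risk increases by a constant factor and an additive term of order $s\log^2(2d)\log(p)/n$.
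\end{abstract}

\section{Introduction}
\label{sec:intro}

A screening experiment studies many factors, of which few are expected to matter, and those few may interact. Let each of $p$ factors have the levels $\pm1$, and suppose that $n$ runs $x_1,\ldots,x_n\in\{\pm1\}^p$ give
\begin{equation}
y_i=f(x_i)+\varepsilon_i,\qquad f(x)=\sum_{A\subset[p]}f_A\prod_{j\in A}x_j,
\label{model}
\end{equation}
where the $\varepsilon_i$ are independent $N(0,\sigma^2)$ errors. \emph{Strong hierarchy} (\textbf{SH}) admits an interaction only when the main effects of its factors are in the model; \emph{weak hierarchy} (\textbf{WH}) asks for one of them. These principles have long guided the analysis of designed experiments \citep{HW,Chipman}. Under SH, a model with $s$ main effects draws all of its $m$ interactions from $s$ factors.

\citet{She} asked whether this structure can be exploited both quickly and optimally. For two-factor interactions they proved a minimax lower bound which, per observation, is of order $\sigma^2\cR/n$, where
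\begin{equation}
\cR=m\log(es^d/m)+s\log(ep/s)
\label{rate}
\end{equation}
and $d=2$. Their estimator GRESH, which generalizes the hierarchical LASSO of \citet{Bien}, has the error bound $\sigma^2(m+s)\log(p)/n$. This is the rate of LASSO, and each iteration visits all $p^2$ pairs. \citet{Ye} attained \eqref{rate} by exhaustive search. Stagewise procedures are fast, but they rely on detectable main effects \citep{Hao}.

There are reasons to expect these difficulties when the entries of the design are independent. Locating a block of weak interactions then resembles submatrix estimation, for which there is strong evidence of computational hardness \citep{Ma,Schramm}. For a single two-factor interaction the best known algorithms are superlinear in $p$, and for an interaction of order $d$ they take time $p^{\Omega(d)}$ \citep{MOS,Valiant}.

In a physical or computer experiment, however, the design is ours to choose, and several literatures use this freedom. Group screening \citep{Watson,Lewis} and attribute-efficient learning \citep{BHL} identify active factors by follow-up runs. Non-adaptive sparse transforms spend at least of order $d\log p$ runs on \emph{each term} \citep{Feldman,Amrollahi,Kang}. Factorized measurements are optimal for sparse quadratics of low rank \citep{Iwen,Foucart}, but at full rank they need of order $s^2\log(p/s)$ runs. The hashing designs of \citet{Tyagi} require lower bounds on the effect sizes. The closest general result is the reduction of \citet{Abasi}, developed further by \citet{Bshouty}. It applies to noiseless Boolean functions, and it repeats a low-dimensional experiment a number of times proportional to $\log p$. The price of not knowing the active factors is thus multiplicative, whereas in \eqref{rate} it is additive.

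In this work we introduce \emph{group resampling designs} (\textbf{GRD}), which make that price additive in the presence of noise. For every fixed $d$ we attain $\sigma^2\cR/n$ with $O(np+ns^d)$ operations as soon as $n\gtrsim\cR$ (Theorem \ref{th_A}). For an arbitrary bounded model class we turn any procedure in $O(sd\log 2d)$ factors, with risk $r(n)$, into a procedure in $p$ factors with risk of order
\[
r(n)+s\log^2(2d)\log(p)/n
\]
(Theorem \ref{th_B}). Only an $O(np)$ part of the computation depends on $p$. To our knowledge, no polynomial-time procedure was known to achieve either bound. The results concern designed experiments; they do not close the gap for a given observational design.

Several ingredients are borrowed. Random grouping with resampling of whole groups comes from junta testing \citep{Fischer}, where the submodularity of explained variance has also been used \citep{Blais}. Repeated hashing with geometric budgets is due to \citet{Gilbert}, and dyadic activation rates appear in radio networks \citep{BGI}. The new step is to use a low-dimensional fit as a matched filter that identifies the factors in all groups from the same runs. A potential argument shows that this succeeds at every interaction order.

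Section \ref{sec:notation} fixes notation, Section \ref{sec:design} describes the designs, and Section \ref{sec:comp} gives the algorithms and their cost. The error bounds are in Section \ref{sec:risk} and the lower bound is in Section \ref{sec:minimax}. Proofs are collected in the Appendix.

\section{Notation}
\label{sec:notation}

Write $[p]=\{1,\ldots,p\}$ and $\chi_A(x)=\prod_{j\in A}x_j$, and let $\odot$ be the entrywise product. The loss is measured by $\|f\|^2=\sum_Af_A^2$, which is the mean of $f^2$ over the cube. The \emph{order} of $f$ is the largest $|A|$ with $f_A\ne0$. A factor is \emph{active} if it belongs to such an $A$, and $S(f)$ is the set of active factors. Throughout, $p\ge2$ and $1\le d\le s\le p$.

Let $\cH=\cH_d(s,m)$ consist of the functions of order at most $d$ with at most $s$ active factors and at most $m$ nonzero coefficients having $|A|\ge2$. Since main effects may be arbitrarily small, this is the closure of the SH class. Whenever $\cH$ is used we assume $d\ge2$ and $s\le m\le\binom sd$. A member of $\cH$ then has at most $3m$ terms. Also, $m\log(es^d/m)$ increases with $m$, so that
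\begin{equation}
s\log(ep)\le\cR .
\label{slogp}
\end{equation}

The \emph{median of means} with $q$ blocks splits $N\ge q$ observations into $q$ blocks of size $\lfloor N/q\rfloor$ and takes the median of the block means. We write $q(t)$ for the least odd integer that is at least $5+\log t$. The symbols $C$, $c$ and $\lesssim$ refer to universal constants, and $C_d$, $c_d$ depend only on $d$. Their values may change from line to line.

\section{Group resampling designs}
\label{sec:design}

A GRD is a union of independently generated \emph{stages}. A stage with $B$ groups draws a \emph{grouping} $\pi=(h,\xi)$, where $h:[p]\to[B]$ is a uniformly random map and $\xi$ is uniform on $\{\pm1\}^p$. Each of its runs has the form $x=\xi\odot u$, and there are two kinds.

A \textbf{pilot run} moves all factors of a group together: $u_j=z_{h(j)}$ for some $z\in\{\pm1\}^B$. It observes
\[
f^\pi(z)=f(\xi_1z_{h(1)},\ldots,\xi_pz_{h(p)}),
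\]
a function of $B$ variables. Its order and its number of terms are no larger than those of $f$.

A \textbf{probe run} resamples some of the groups. Put $L=\lceil\log_2(2d)\rceil$. Draw $\eta$ uniformly from $\{2^{-1},\ldots,2^{-L}\}$, and put each group into the set $\Omega$ of \emph{open} groups independently with probability $\eta$. Draw $z\in\{\pm1\}^B$ and $v\in\{\pm1\}^p$ uniformly, and set
\[
u_j=v_j\ \text{ if }h(j)\in\Omega,\qquad u_j=z_{h(j)}\ \text{ otherwise}.
\]
Given $\pi$, the probe runs are independent. Because of the signs $\xi$, every single run is uniform on the cube. A GRD differs from an independent design only through the dependence between runs.

The pilot runs reveal how the groups act, and the probe runs reveal which member of a group is responsible. Let $G$ be a function on $\{\pm1\}^B$, called the \emph{guide}. Let $\cB\subset[B]$ be a set of \emph{unresolved} groups, and suppose that each $b\notin\cB$ has a \emph{representative} $a(b)\in h^{-1}(b)$. In a probe run, put $z'_b=z_b$ for $b\in\cB$ and $z'_b=u_{a(b)}$ for $b\notin\cB$. Given a working response $\tilde y$, the \emph{score} of a factor $j$ in a group $b\in\cB$ is
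\begin{equation}
Y_j=\tilde y\,w_b\,u_j,\qquad
w_b=\sum_{\Lambda\subset[B]:\ \Lambda\cap\Omega\cap\cB=\{b\}}G_\Lambda\,\chi_{\Lambda\setminus\{b\}}(z').
\label{score}
\end{equation}
In particular, $w_b=0$ unless $b$ is open.

For example, let $f=\theta x_1x_2$, $h(1)\ne h(2)$, $G=f^\pi$, $\cB=[B]$ and $\tilde y=y$. In the runs where group $h(1)$ is open and group $h(2)$ is not, $Y_1$ has mean $\theta^2$, while the other scores of group $h(1)$ have mean zero. A search over pairs has become marginal screening, although $f$ has no main effect.

A term of higher order contributes to the scores when exactly one of its unresolved groups is open. The dyadic rates $\eta$ give this event probability at least $1/(8L)$ at every order up to $d$. Once a factor is identified, its level is substituted in $z'$ and no longer disturbs the other scores.

Finally, representatives carry the guide back to the original factors:
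\[
\lift_a(G)(x)=\sum_{\Lambda}G_\Lambda\prod_{b\in\Lambda}\xi_{a(b)}x_{a(b)} .
\]
The sum is over the sets $\Lambda$ of at most $d$ groups that all have representatives. This map is linear and does not increase the norm.

\section{Computation}
\label{sec:comp}

We use two types of analysis. \textbf{Type A} is for hierarchical models of fixed order. \textbf{Type B} is for arbitrary classes, and it calls a user-supplied \emph{pilot procedure} in $B$ factors. Both start from $\hat f=0$ and improve it stage by stage.

Type A needs a pruning step. Given $F$, keep the $s$ factors with the largest $\sum_{A\ni j}F_A^2$ and delete every term involving another factor. Then keep the intercept, the main effects and the $m$ interactions of largest magnitude. The result $\prune(F)$ belongs to $\cH$.

\medskip\hrule\smallskip
\noindent\textbf{Algorithm 1 (Type A).} Let $B=\lceil A_1s\rceil$, $N_*=\lceil A_2\cR\rceil$ and $P=\sum_{i\le d}\binom Bi$. A stage of size $N$ has $N$ pilot runs, with independent uniform $z$, and $N$ probe runs. Put $\tilde y=y-\hat f(x)$.
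\begin{enumerate}
\item For each $|\Lambda|\le d$, take the median of means of $\tilde y\chi_\Lambda(z)$ over the pilot runs, with $q(P/(12m))$ blocks. The guide $G$ keeps the $6m$ estimates of largest magnitude.
\item With $\cB=[B]$, take the median of means $\hat\mu_j$ of $Y_j$ over the probe runs, with $q(p)$ blocks. In each nonempty group $b$, let $a(b)$ maximize $\hat\mu_j$.
\item Update $\hat f\leftarrow\prune(\hat f+\lift_a(G))$.
\end{enumerate}
Run $\lfloor n/(4N_*)\rfloor$ stages of size $N_*$, and then stages of sizes $2^kN_*$ for $k=0,\ldots,\lfloor\log_2(n/(8N_*))\rfloor$.
\smallskip\hrule\medskip

\hrule\smallskip
\noindent\textbf{Algorithm 2 (Type B).} Let $B=2^{20}sdL$, $T=2^{12}L$ and $\delta\in(0,1]$. Start with an empty set $U$ of selected factors. A stage of size $N$ and threshold $\lambda$ has $TN$ pilot runs, chosen by the pilot procedure, and $T$ batches of $N$ probe runs. Put $\tilde y=y$. At all times, $\cB=[B]\setminus h(U)$ and $a(b)=\min\{j\in U:h(j)=b\}$.
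\begin{enumerate}
\item Obtain an estimate $\hat g$ of $f^\pi$ from the pilot runs, and set $G=\hat g-\hat f^\pi$.
\item For each batch in turn, compute the scores. Add to $U$ every $j$ with $h(j)\in\cB$ for which $\sum Y_j>\lambda(\sum Y_j^2)^{1/2}$, the sums being over the batch.
\item Update $\hat f\leftarrow\hat f+\lift_a(G)$.
\end{enumerate}
With $K=\lfloor\log_2(n/(4T))\rfloor$, run stages $k=0,\ldots,K$ of size $2^k$ and threshold $\lambda_k=\{2\log(2^{K-k+1}pT/\delta)\}^{1/2}$. If $n<4T$, return $\hat f=0$.
\smallskip\hrule\medskip

\begin{theorem}
\label{th_cost}
Each algorithm uses at most $n$ runs, none of which depends on a response. Algorithm 1 takes $O(np+ns^d)$ arithmetic operations, with a constant depending on $d$ and $A_1$. If the pilot procedure returns at most $m_0\ge1$ coefficients, Algorithm 2 takes $O(np+n^2Bm_0)$ operations besides $O(\log n)$ pilot calls.
\end{theorem}

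\noindent\textbf{Remark 1}. The stages are sequential only in the analysis; all runs can be carried out at once. For two-factor interactions and $s\le\sqrt p$, Algorithm 1 costs $O(np)$, which is the cost of writing down the design.

\noindent\textbf{Remark 2}. The algorithms need upper bounds on $s$ and $d$, and Type A also needs one on $m$. They do not use $\sigma$. The numerical constants were chosen to keep the proofs short and are not recommendations for practice.

\section{Non-asymptotic analysis}
\label{sec:risk}

Expectations are taken over the design and the noise, with $f$ fixed. We begin with the \textbf{Type-A} estimator, for which $f$ need not be sparse or hierarchical.

\begin{theorem}
\label{th_A}
Fix $d\ge2$. There are constants $A_1$ and $A_2$, depending only on $d$, such that the following holds for $n\ge8N_*$. For every $f$ of order at most $d$, the output of Algorithm 1 belongs to $\cH$ and satisfies
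\begin{equation}
\EE\|\hat f-f\|^2\le C_d\Big\{\inf_{f^\circ\in\cH}\|f-f^\circ\|^2+\frac{\sigma^2\cR}{n}+e^{-c_dn/\cR}\|f\|^2\Big\}.
\label{oracle}
\end{equation}
\end{theorem}

\noindent\textbf{Remark 1}. The last term of \eqref{oracle} is absorbed by the second whenever $\|f\|^2\le\sigma^2e^{c_dn/(2\cR)}$. No lower bound on any effect is assumed. Reporting the main effects of all retained factors gives a model that obeys SH.

\noindent\textbf{Remark 2}. Pure quadratic effects are covered by using three levels. Write each factor as $(x'+x'')/2$ with two-level pseudo-factors $x'$ and $x''$. Its square is $(1+x'x'')/2$, so the full quadratic model of \citet{She} becomes \eqref{model} with $2p$ factors, at most $2s$ active factors and at most $4m$ interactions.

\noindent\textbf{Remark 3}. A WH model with $s$ main effects and $m$ two-factor interactions has at most $s+m$ active factors. Theorem \ref{th_A} then gives the rate $\sigma^2(s+m)\log(p)/n$ in time $O(np+n(s+m)^2)$.

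\medskip
The constants above grow exponentially with $d$. The \textbf{Type-B} estimator avoids this, and it applies to any class $\cF$ of functions with order at most $d$ and at most $s$ active factors. The choice $d=s$ places no restriction on the interactions.

\medskip
\noindent{\sc Assumption $\mathcal P(\cF,r)$}. For each $N\ge1$, the pilot procedure has a non-adaptive, possibly random, design of $N$ points in $\{\pm1\}^B$ and an estimator $\hat g$ such that $\EE\|\hat g-f^\pi\|^2\le r(N)$ for every $f\in\cF$ and every fixed $\pi$. The function $Nr(N)$ is nondecreasing.

\begin{theorem}
\label{th_B}
Suppose that $\mathcal P(\cF,r)$ holds and that $\max_x|f(x)|\le M$ on $\cF$. For every $f\in\cF$ there is an event $\mathcal E$ of probability at least $1-\delta$ on which Algorithm 2 selects only active factors, and
\begin{equation}
\EE\big[\|\hat f-f\|^2\,1_{\mathcal E}\big]\lesssim r(n)+(M^2+\sigma^2)\,\frac{s\log^2(2d)\log(p/\delta)}{n}.
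\label{reduction}
\end{equation}
\end{theorem}

Many models are preserved when variables are identified or change sign. Examples are sparse polynomials, decision trees of a given size and neural networks of a given architecture. For these, the pilot problem is the original problem with $B$ in place of $p$. Two general choices of pilot give the following.

\begin{corollary}
\label{cor}
Let the functions in $\cF$ be bounded by $M$.

(i) If they have at most $m$ nonzero coefficients, then \eqref{reduction} holds with $r(n)=(M^2+\sigma^2)md\log(2s)/n$, at a total cost of $O(np)+n^2(2s)^{O(d)}$.

(ii) Let $\cF$ consist of the functions $g(x_{j_1},\ldots,x_{j_s})$, where $g$ ranges over a class that has a given $\epsilon$-net of $e^H$ of its members in the supremum norm. Then \eqref{reduction} holds with $d=s$ and $r(n)=\epsilon^2+(M^2+\sigma^2)H/n$, at a total cost of $O(np)+n^2e^H(2s)^{O(s)}$.
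\end{corollary}

\noindent\textbf{Remark 4}. Up to the factor $\log^2(2s)$, part (ii) is the usual entropy bound for least squares over all $\binom ps$ subsets. It is obtained here with a linear dependence on $p$. In a model that contains all sub-terms of its $m$ terms we have $d\le\log_2m$, so the extra factor in (i) is at most of order $(\log\log m)^2$. We do not know whether the factor $\log^2(2d)$ can be removed.

\noindent\textbf{Remark 5}. It matters that the loss is squared error. Exact non-adaptive identification of a Boolean function of $s$ factors requires of order $2^s\log p$ runs even without noise \citep{Bshouty}, so no additive bound is possible for that task. Since $\hat f$ depends only on $U$, the bound \eqref{reduction} also controls the total variance of the terms that involve an unselected factor.

\section{Minimax lower bound and error rate comparison}
\label{sec:minimax}

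The lower bound of \citet{She} is for a fixed design with restricted eigenvalues. It remains valid if the design is optimized, even sequentially. In the next theorem each run may be any point of $[-1,1]^p$, chosen at random in the light of all earlier responses.

\begin{theorem}
\label{th_lower}
For every such design with $n$ runs and every estimator $\hat f$, there is $f\in\cH$ with $\|f\|^2\le\sigma^2\cR/n$ such that
\[
\EP\big(\|\hat f-f\|^2\ge c_d\,\sigma^2\cR/n\big)\ge1/7 .
\]
\end{theorem}

Thus the rate in Theorem \ref{th_A} cannot be improved by adaptivity, by intermediate levels or by unlimited computation. Its requirement $n\gtrsim\cR$ is also necessary for the risk to be of order $\sigma^2$. The proof shows that a term of order $\sigma^2s\log(ep/s)/n$ is needed in \eqref{reduction} as soon as $\cF$ contains the linear functions used there.

Table \ref{tab} compares the methods for $d=2$. When $m\asymp s^2$ and $s\gtrsim\log p$, the rate of GRD is $\sigma^2s^2/n$, as if the active factors were known. This improves on the LASSO rate by a factor $\log p$.

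\begin{table}[h]
\centering\small
\caption{Error rates and costs under SH for $d=2$, omitting $\sigma^2/n$ and constants. The first two rows refer to given designs satisfying eigenvalue conditions.}
\label{tab}
\vspace{.1in}
\begin{tabular}{lcc}
\toprule
 & Error rate & Cost\\
\midrule
LASSO, GRESH & $m\log p$ & $np^2$ per iteration\\
Exhaustive search & $m\log(es^2/m)+s\log(ep/s)$ & at least $\binom ps$ fits\\
GRD, Type A & $m\log(es^2/m)+s\log(ep/s)$ & $np+ns^2$\\
\midrule
\textbf{Minimax}, all designs & $m\log(es^2/m)+s\log(ep/s)$ & \\
\bottomrule
\end{tabular}
\end{table}

\appendix
\section{Proofs of main theorems}

\subsection{Proof of Theorem \ref{th_cost}}

A Type-A stage of size $N$ has $2N$ runs, and each of the two parts of its schedule uses at most $n/2$. Type B uses $2T(2^{K+1}-1)\le n$ runs. No run is defined in terms of a response.

In a probe run, each term of $G$ contributes to at most one $w_b$. Once the $w_b$ are known, all scores cost $O(p)$. In Type A, $G$ and $\hat f$ have $O(m)$ terms, a pilot run updates $P=O(s^d)$ sums, and medians and selections take linear time. In Type B, a stage increases the number of terms of $\hat f$ from $t$ to at most $2t+m_0$. Hence $\hat f$ and $G$ always have $O(nm_0)$ terms, and each term costs $O(B)$ per run. \qed

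\subsection{The scores of one stage}
\label{app:scores}

Fix the estimate $\hat f$ at the start of a stage and a reference function $f^\circ$, both of order at most $d$. Let $S$ contain their active factors. Let $I$ be the set of $j\in S$ that share their group with no other member of $S$. Put
\[
\Delta=f^\circ-\hat f,\qquad \Delta^0=\sum_{A\subset I}\Delta_A\chi_A,\qquad \Delta^1=f-\hat f-\Delta^0 .
\]
Each $j\in S$ lies outside $I$ with probability at most $|S|/B$, so
\begin{equation}
\EE\|\Delta-\Delta^0\|^2\le d|S|\,\|\Delta\|^2/B .
\label{collide}
\end{equation}
Write $D^i(u)=\Delta^i(\xi\odot u)$, so that $f(x)-\hat f(x)=D(u)$ with $D=D^0+D^1$. Let $(D^i\circ h)(z)=D^i(z_{h(1)},\ldots,z_{h(p)})$, and define
\[
e=G-D^0\circ h,\qquad Q=\EE[D^1(u)^2\mid\pi],
\]
where $u$ comes from a probe run. The function $\Delta^1$ depends on $\pi$ only through $h$, and $\xi\odot u$ is uniform given $(h,u)$. Therefore
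\begin{equation}
\EE Q=\EE\|D^1\circ h\|^2=\EE\|\Delta^1\|^2 .
\label{signs}
\end{equation}
In the same way, $\EE D(u)^2=\EE\|D\circ h\|^2=\|f-\hat f\|^2$.

For $\ell\ge1$ let $\omega(\ell)=\EE\,\eta(1-\eta)^{\ell-1}$. For $b\in\cB$ and functions $F,F'$ on $\{\pm1\}^B$ define
\[
\langle F,F'\rangle_b=\sum_{\Lambda\ni b}\omega(|\Lambda\cap\cB|)F_\Lambda F'_\Lambda,\qquad \|F\|_b^2=\langle F,F\rangle_b .
\]

\begin{lemma}
\label{lm_omega}
The function $\omega$ is decreasing and $\sum_{\ell\ge1}\omega(\ell)=1$. Moreover, $\ell\omega(\ell)\le8/L$ for all $\ell$, and $\ell\omega(\ell)\ge1/(8L)$ for $\ell\le d$.
\end{lemma}

\begin{lemma}
\label{lm_score}
Condition on $\pi$, $G$, $\cB$ and $a$, and take a fresh probe run. Suppose that $a(h(k))=k$ for every $k\in I$ with $h(k)\notin\cB$. Then $\EE w_b^2=\|G\|_b^2$ for $b\in\cB$. There are numbers $\gamma_j\ge0$ with $\sum_j\gamma_j^2\le Q$ such that, for every $j$ with $b=h(j)\in\cB$,
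\[
\big|\EE[D(u)w_bu_j]-1_{\{j\in I\}}\langle D^0\circ h,G\rangle_b\big|\le\gamma_j\|G\|_b .
\]
\end{lemma}

Let $R=\{j\in I:h(j)\in\cB\}$. For $j\in R$ put $\alpha_j=\|D^0\circ h\|_{h(j)}$ and $\beta_j=\|e\|_{h(j)}$. Since $h$ is injective on $I$, Lemma \ref{lm_omega} gives
\begin{equation}
\alpha_j^2=\sum_{A\ni j}(\Delta^0_A)^2\,\omega(|A\cap R|),\qquad \sum_{j\in R}\beta_j^2\le\frac8L\|e\|^2 .
\label{alphabeta}
\end{equation}

For $\cW\subset I$ let $V(\cW)=\sum_{A\cap\cW\ne\emptyset}(\Delta^0_A)^2$. Take $\cW$ to be the set of $j\in I$ that do not represent their groups at the end of the stage. Then $\lift_a(D^0\circ h)$ reproduces every term of $\Delta^0$ that avoids $\cW$. The remaining terms, and their lifts, have norm at most $V(\cW)^{1/2}$. Hence
\begin{equation}
\|\hat f+\lift_a(G)-f^\circ\|^2\le3\big\{4V(\cW)+\|\Delta-\Delta^0\|^2+\|e\|^2\big\}.
\label{update}
\end{equation}

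\paragraph{Proof of Lemma \ref{lm_omega}}
The first two claims hold for each fixed $\eta$. Put $t=\ell\eta$. Since $\eta\le1/2$, we have $\ell\eta(1-\eta)^{\ell-1}\le2te^{-t}\le2\min(t,1/t)$, and the sum of this bound over dyadic $\eta$ is at most $8$. If $\ell\le d$, one of the $L$ rates has $1/4<t\le1/2$. For that rate, $t(1-\eta)^{\ell-1}\ge t(1-t)\ge1/8$. \qed

\paragraph{Proof of Lemma \ref{lm_score}}
Let $\Omega'=\Omega\cap\cB$. Given $\Omega$, the variables $z'_c$ with $c\notin\Omega'$ and $u_k$ with $h(k)\in\Omega'$ are independent uniform signs. Let $\mathcal Z$ be generated by $\Omega$ and the former. Each $w_b$ is $\mathcal Z$-measurable. For $b\in\Lambda\cap\cB$, the event $\Lambda\cap\Omega'=\{b\}$ has probability $\omega(|\Lambda\cap\cB|)$. Orthogonality now gives $\EE w_b^2=\|G\|_b^2$.

By hypothesis, $u_k=z'_{h(k)}$ for all $k\in I$ with $h(k)\notin\Omega'$. So for $A\subset I$, on the event $\Lambda\cap\Omega'=\{b\}$,
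\[
\EE[\chi_A(u)\,u_j\,\chi_{\Lambda\setminus\{b\}}(z')\mid\Omega]=1_{\{j\in I,\ h(A)=\Lambda\}} .
\]
Summing over $A$ and $\Lambda$ gives $\EE[D^0(u)w_bu_j]=1_{\{j\in I\}}\langle D^0\circ h,G\rangle_b$.

For $D^1$, let $\zeta_j=1_{\{h(j)\in\Omega'\}}\EE[D^1(u)u_j\mid\mathcal Z]$ and $\gamma_j^2=\EE\zeta_j^2$. Then $|\EE[D^1(u)w_bu_j]|=|\EE\zeta_jw_b|\le\gamma_j\|G\|_b$. Given $\mathcal Z$, the $u_j$ with $h(j)\in\Omega'$ are orthonormal. Bessel's inequality gives $\sum_j\zeta_j^2\le\EE[D^1(u)^2\mid\mathcal Z]$, and we take expectations. \qed

\subsection{Proof of Theorem \ref{th_A}}

We use two elementary lemmas. The second adapts a tail projection of \citet{Foucart}.

\begin{lemma}
\label{lm_mom}
Consider at most $P$ sequences, each of $N$ i.i.d.\ variables with variance at most $\kappa$. Different sequences may be dependent. Let $1\le k\le P$ and $N\ge q(P/k)$, and let $\epsilon_i$ be the error of the $i$th median of means with $q(P/k)$ blocks. Then
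\[
\EE\max_{|J|\le k}\sum_{i\in J}\epsilon_i^2\lesssim\kappa k\log(eP/k)/N .
\]
\end{lemma}

\begin{lemma}
\label{lm_prune}
(i) Let $G$ keep the $k$ coefficients of $\tilde G$ of largest magnitude, and let $G^\circ$ have at most $k$ terms. Then $\|G-G^\circ\|^2\le4\max_{|J|\le2k}\sum_{\Lambda\in J}(\tilde G_\Lambda-G^\circ_\Lambda)^2$.

(ii) If $F$ has order at most $d$ and $f^\circ\in\cH$, then $\|\prune(F)-f^\circ\|\le2(1+\sqrt d)\|F-f^\circ\|$.
\end{lemma}

Fix $f^\circ\in\cH$ and consider a stage of size $N\ge N_*$, conditionally on the earlier stages. As $\hat f\in\cH$, we may take $|S|\le2s$, and $\Delta$ has at most $6m$ terms. Put
\[
\rho=\frac{4ds}{B}\|\Delta\|^2+2\|f-f^\circ\|^2,\qquad \kappa=\sigma^2+\|f-\hat f\|^2 .
\]
By \eqref{collide}, both $\EE\|\Delta-\Delta^0\|^2$ and $\EE\|\Delta^1\|^2$ are at most $\rho$. Below, $C'$ may depend on $d$ and $A_1$, whereas $C_d$ does not depend on $A_1$. We take $A_1\ge12$, so that $12m\le P$, and $A_2$ so large that $N$ exceeds both block counts.

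\emph{The guide.} Given $\pi$, the variable $\tilde y\chi_\Lambda(z)$ has mean $(D\circ h)_\Lambda$ and variance at most $\sigma^2+\|D\circ h\|^2$. This bound has expectation $\kappa$. Apply Lemma \ref{lm_prune}(i) with $G^\circ=D^0\circ h$, and then Lemma \ref{lm_mom} and \eqref{signs}. Since $P\le C's^d$,
\begin{equation}
\EE\|e\|^2\le8\rho+C'\kappa\cR/N .
\label{guideA}
\end{equation}

\emph{The variance of the scores.} Bonami's inequality states that $\EE F^4\le9^d(\EE F^2)^2$ for a polynomial $F$ of degree at most $d$ in independent uniform signs \citep[Chapter 9]{OD}. Condition on $\pi$ and $G$. Given $\Omega$, both $D(u)$ and $w_b$ are such polynomials. Also, by Lemma \ref{lm_omega},
\[
\EE[w_b^2\mid\Omega]\le\sum_{\Lambda\ni b}G_\Lambda^2\le8Ld\,\|G\|_b^2 .
\]
The Cauchy--Schwarz inequality therefore gives $\EE Y_j^2\le\tau^2\|G\|_b^2$ for $h(j)=b$, where
\[
\tau^2=\sigma^2+8Ld\,9^d\,\EE[D(u)^2\mid\pi],\qquad \EE\tau^2\le C_d\kappa .
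\]
Let $\nu_b=\max_{h(k)=b}|\hat\mu_k-\EE Y_k|/\|G\|_b$, with $\nu_b=0$ if $\|G\|_b=0$. By Lemma \ref{lm_mom}, the conditional mean of $\nu_b^2$ is at most $C\tau^2\log(ep)/N$. With \eqref{slogp}, this gives $\EE\sum_{j\in I}\nu_{h(j)}^2\le C_d\kappa\cR/N$.

\emph{The representatives.} Let $j\in\cW$, $b=h(j)$ and $k=a(b)$. Then $k\notin I$ and $\hat\mu_k\ge\hat\mu_j$, so Lemma \ref{lm_score} implies
\[
\|G\|_b^2-\beta_j\|G\|_b\le\langle D^0\circ h,G\rangle_b\le(\gamma_j+\gamma_k+2\nu_b)\|G\|_b .
\]
It follows that $\alpha_j\le\|G\|_b+\beta_j\le2\beta_j+\gamma_j+\gamma_k+2\nu_b$. The indices $j$ and $a(h(j))$, for $j\in\cW$, are all distinct. Hence, by \eqref{alphabeta} and Lemma \ref{lm_omega},
\[
V(\cW)\le8Ld\sum_{j\in\cW}\alpha_j^2\le8Ld\Big\{128\|e\|^2+4Q+16\sum_{j\in I}\nu_{h(j)}^2\Big\}.
\]
Combining this with \eqref{signs}, \eqref{update}, \eqref{guideA} and Lemma \ref{lm_prune}(ii) bounds the updated estimate:
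\[
\EE\|\hat f_{\rm new}-f^\circ\|^2\le C_d\rho+C'\kappa\cR/N .
\]
Now $\kappa\le\sigma^2+2\|\Delta\|^2+2\|f-f^\circ\|^2$. Choosing first $A_1$ and then $A_2$ large enough, we obtain
\begin{equation}
\EE\|\hat f_{\rm new}-f^\circ\|^2\le\tfrac18\|\hat f-f^\circ\|^2+C'\|f-f^\circ\|^2+C'\sigma^2\cR/N .
\label{contractA}
\end{equation}

\emph{The schedule.} After the first $K_0=\lfloor n/(4N_*)\rfloor$ stages, \eqref{contractA} gives an expected squared distance to $f^\circ$ of at most $8^{-K_0}\|f^\circ\|^2+C'\|f-f^\circ\|^2+C'\sigma^2$. The remaining stages have sizes $2^kN_*$ for $0\le k\le K_1$, where $2^{K_1}N_*>n/16$. They multiply this bound by $8^{-K_1-1}\le C'\cR/n$ and add at most
\[
C'\sum_{k=0}^{K_1}8^{k-K_1}\Big\{\|f-f^\circ\|^2+\frac{\sigma^2\cR}{2^kN_*}\Big\}\le C'\Big\{\|f-f^\circ\|^2+\frac{\sigma^2\cR}{n}\Big\}.
\]
The triangle inequality gives \eqref{oracle}. \qed

\paragraph{Proof of Lemma \ref{lm_mom}}
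Let $q=q(P/k)$, $N'=\lfloor N/q\rfloor\ge N/(2q)$ and $t_0=4e^2$. By Chebyshev's inequality, the squared error of a block mean exceeds $t\kappa/N'$ with probability at most $1/t$. For the median to do so, at least half of the blocks must. For $t\ge t_0$ this has probability at most $2^qt^{-q/2}\le e^{-q}(t_0/t)^2$. Thus $\EE(N'\epsilon_i^2/\kappa-t_0)_+\le t_0e^{-q}$, and the expected maximum is at most $t_0(k+Pe^{-q})\kappa/N'\le2t_0k\kappa/N'$. \qed

\paragraph{Proof of Lemma \ref{lm_prune}}
(i) Restrict $\tilde G$ to the union of the supports of $G$ and $G^\circ$. The restriction is at least as close to $G$ as to $G^\circ$, and the triangle inequality applies.

(ii) The terms deleted in the first step have squared norm at most
\[
\sum_{j\text{ dropped}}\ \sum_{A\ni j}F_A^2\le\sum_{j\notin S(f^\circ)}\ \sum_{A\ni j}F_A^2\le d\|F-f^\circ\|^2 .
\]
The second step is a nearest-point projection onto the functions with at most $m$ interactions. This set contains $f^\circ$, so the step at most doubles the distance to $f^\circ$. \qed

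\subsection{Proof of Theorem \ref{th_B}}

If $n<4T$, the bound follows from $\|f\|\le M$. Otherwise let $S=S(f)$, and consider the \emph{censored} algorithm that refuses to add any $j\notin S$ to $U$. Let $\mathcal E$ be the event that it never has to refuse. On $\mathcal E$ it agrees with Algorithm 2, so it suffices to bound $\EP(\mathcal E^c)$ and the risk of the censored algorithm. In that algorithm $U\subset S$, and $\hat f$ has order at most $d$ and depends only on $U$.

Let $j\notin S$ be tested in some batch. Neither $y$ nor $w_{h(j)}$ depends on $v_j$, and $u_j=v_j$ whenever $w_{h(j)}\ne0$. Given everything else, the scores of $j$ are thus fixed numbers times independent uniform signs. By Hoeffding's inequality, $j$ passes with probability at most $e^{-\lambda^2/2}$. Therefore $\EP(\mathcal E^c)\le\sum_kpTe^{-\lambda_k^2/2}\le\delta$.

Consider one stage, conditionally on the earlier ones. Use Appendix \ref{app:scores} with $f^\circ=f$, and put $\theta=ds/B=2^{-20}/L$ and $\tau^2=M^2+\sigma^2$. Here $\Delta^1=\Delta-\Delta^0$ and $e=D^1\circ h+\hat g-f^\pi$. By \eqref{collide} and \eqref{signs},
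\begin{equation}
\EE Q=\EE\|\Delta^1\|^2\le\theta\|\Delta\|^2,\qquad \EE\|e\|^2\le2\theta\|\Delta\|^2+2r(TN).
\label{guideB}
\end{equation}

\emph{One batch.} Condition on everything before the batch. As $U\subset S$, the hypothesis of Lemma \ref{lm_score} holds and $R=I\setminus U$. Let $j\in R$ and $b=h(j)$. Since $\hat f$ does not depend on $x_j$, the score has mean $\mu_j=\EE[D(u)w_bu_j]$. Its second moment is at most $\tau^2\|G\|_b^2$.

Suppose that $\alpha_j>0$ and $\beta_j,\gamma_j\le\alpha_j/4$. Then $\|G\|_b\le5\alpha_j/4$, and Lemma \ref{lm_score} gives
\[
\mu_j\ge\alpha_j^2-\alpha_j\beta_j-\gamma_j\|G\|_b\ge\tfrac7{16}\alpha_j^2,\qquad \EE Y_j^2/\mu_j^2\le9\tau^2/\alpha_j^2 .
\]
If $j$ is not selected, then $\sum Y_j\le N\mu_j/2$ or $\lambda^2\sum Y_j^2\ge N^2\mu_j^2/4$. By the inequalities of Chebyshev and Markov, this has probability at most $36(1+\lambda^2)\tau^2/(N\alpha_j^2)$. So in all cases,
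\begin{equation}
\alpha_j^2\,\EP(j\text{ is not selected})\le16\beta_j^2+16\gamma_j^2+36(1+\lambda^2)\tau^2/N .
\label{miss}
\end{equation}

\emph{The potential.} Define
\[
\Psi(R)=\sum_A(\Delta^0_A)^2\sum_{\ell=1}^{|A\cap R|}\omega(\ell),\qquad\text{so that}\quad 0\le\Psi(R)\le\|\Delta\|^2 .
\]
Let $R'\subset R$ be the set that remains after the batch. Because $\omega$ is decreasing, \eqref{alphabeta} shows that $\Psi(R)-\Psi(R')\ge\sum_{j\in R\setminus R'}\alpha_j^2$. By Lemma \ref{lm_omega},
\[
\sum_{j\in R}\alpha_j^2=\sum_{A\cap R\ne\emptyset}(\Delta^0_A)^2\,|A\cap R|\,\omega(|A\cap R|)\ge\frac{V(R)}{8L}.
\]
Summing \eqref{miss} over $j\in R$ therefore yields
\[
\EE[\Psi(R)-\Psi(R')]\ge\frac{V(R)}{8L}-\frac{128}{L}\|e\|^2-16Q-\frac{36s(1+\lambda^2)\tau^2}{N}.
\]
The sets $R$ decrease from batch to batch and end at $\cW$, so $V(R)\ge V(\cW)$ throughout. Take full expectations and sum over the $T$ batches. The left side telescopes, and
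\[
\EE V(\cW)\le\frac{8L}{T}\|\Delta\|^2+1024\,\EE\|e\|^2+128L\,\EE Q+\frac{288Ls(1+\lambda^2)\tau^2}{N}.
\]
Insert this and \eqref{guideB} into \eqref{update}. The coefficient of $\|\Delta\|^2$ is at most $96L/T+26121L\theta<1/16$. Hence
\begin{equation}
\EE\|\hat f_{\rm new}-f\|^2\le\tfrac1{16}\|\hat f-f\|^2+Cr(TN)+CLs(1+\lambda^2)\tau^2/N .
\label{contractB}
\end{equation}

\emph{The schedule.} In stage $k$ we have $n/(T2^k)\le2^{K-k+3}$, and thus $r(T2^k)\le2^{K-k+3}r(n)$. Also $1+\lambda_k^2\lesssim(K-k+1)\log(p/\delta)$. Iterating \eqref{contractB} bounds the final risk by
\[
16^{-K-1}M^2+C\sum_{k=0}^K8^{k-K}(K-k+1)\Big\{r(n)+\frac{LTs\tau^2\log(p/\delta)}{n}\Big\}.
\]
Since $16^{-K-1}\le4T/n$ and $LT\lesssim\log^2(2d)$, this proves \eqref{reduction}. \qed

\paragraph{Proof of Corollary \ref{cor}}
Both pilots use independent uniform points $z$. Note that $\log B\lesssim\log(2s)$.

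(i) There are $P=(2s)^{O(d)}$ sets $\Lambda$ with $|\Lambda|\le d$, and we may assume $2m\le P$. Estimate each coefficient of $f^\pi$ by the median of means of $y\chi_\Lambda(z)$ with $q(P/(2m))$ blocks, and keep the $m$ largest. Return zero if $N$ is smaller than the number of blocks. Lemmas \ref{lm_mom} and \ref{lm_prune}(i) give the stated $r$ up to a constant.

(ii) Substituting signed variables into the net gives a set $\mathcal N$ of at most $e^H(2B)^s$ functions that is an $\epsilon$-net for all $f^\pi$. Let $\hat g$ be the least squares estimator over $\mathcal N$. For $g\in\mathcal N$, put $\phi=g-f^\pi$ and $Z_g=\sum_i\{\phi(z_i)^2-2\varepsilon_i\phi(z_i)\}$, so that $\hat g$ minimizes $Z_g$. With $t=1/(4M^2+4\sigma^2)$ we have $t\phi^2\le1$, and
\[
\EE e^{-tZ_g}\le\big(\EE e^{-t\phi(z)^2/2}\big)^N\le e^{-Nt\|\phi\|^2/4}.
\]
Thus $\EE\max_g\{Nt\|g-f^\pi\|^2/4-tZ_g\}\le\log|\mathcal N|$. As $\EE Z_{\hat g}\le N\epsilon^2$,
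\[
\EE\|\hat g-f^\pi\|^2\le4\epsilon^2+16(M^2+\sigma^2)\{H+s\log(2B)\}/N .
\]
The term $s\log(2B)$ is absorbed by the second term of \eqref{reduction}. In both parts the cost follows from Theorem \ref{th_cost}, with $m_0=m$ and $m_0=2^s$ respectively. \qed

\subsection{Proof of Theorem \ref{th_lower}}

Take $k$ disjoint blocks of $t\ge1$ monomials each, and put $\theta^2=\sigma^2\log(2t)/(4n)$. Independently in each block, choose one monomial and a sign uniformly. Let $f$ be $\theta$ times the sum of the $k$ signed monomials.

Fix a block and reveal the choices in all other blocks. Compare the law of the experiment under each of the $2t$ alternatives with its law when the term of this block is deleted. Every monomial is bounded by one on $[-1,1]^p$. By the chain rule, each of these Kullback--Leibler divergences is at most $n\theta^2/(2\sigma^2)=\log(2t)/8$, whatever the sequential design.

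Under the law with the term deleted, any rule guesses the alternative with average probability $1/(2t)$. Suppose that some rule succeeded with average probability at least $3/4$ under the true laws. By data processing, the divergence of Bernoulli$(3/4)$ from Bernoulli$(1/(2t))$ would be at most $\log(2t)/8$. But this divergence exceeds $\log(2t)/6$. For $t=1$ this is a direct calculation, and for $t\ge2$ it follows from the lower bound $\frac34\log(2t)-0.57$. So every rule errs with probability at least $1/4$.

Decode each block by the alternative nearest to the coefficients of $\hat f$ on that block. Distinct alternatives are at least $\sqrt2\,\theta$ apart, so each error contributes at least $\theta^2/2$ to the loss. The number of errors is at most $k$ and has mean at least $k/4$. It is therefore at least $k/8$ with probability at least $1/7$. Consequently, for some $f$ in the support of the prior,
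\[
\EP\Big(\|\hat f-f\|^2\ge\frac{\sigma^2k\log(2t)}{64n}\Big)\ge\frac17 .
\]
Apply this to main effects, with $k=s$ and $t=\lfloor p/s\rfloor$. Apply it again to the interactions of order $d$ among the first $s$ factors, with $k=m$ and $t=\lfloor\binom sd/m\rfloor$. In both cases $f\in\cH$ and $\|f\|^2=k\theta^2\le\sigma^2\cR/n$. The larger of the two values of $k\log(2t)$ is at least $c_d\cR$. \qed

\end{document}
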